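\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amssymb,latexsym}

\def\D{\mathbb{D}}
\def\Sol{\mathcal{H}}
\def\V{\mathcal{V}}
\def\Qb{\bar{\mathbb{Q}}}
\def\dist{\operatorname{dist}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ \ }
\newcommand{\done}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Generating the modular group of the punctured solenoid by integer descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Penner and \v{S}ari\'c proved that every baseleaf preserving mapping class of the punctured solenoid is an element of $PSL_2(\mathbb{Z})$ followed by a geometric composition of Whitehead homeomorphisms, all equivariant for one subgroup of finite index. We prove this by descent on a positive integer. Each edge of a rational ideal triangle has a determinant, and the integer is the sum, over orbits of triangles, of the product of the three determinants. A single identity shows that some Whitehead move lowers it unless the tessellation is the Farey tessellation. Decorated Teichm\"uller space is not used, and the connectedness of flip graphs is not assumed.
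\end{abstract}

\maketitle

\section{Introduction}

The finite covers of a closed hyperbolic surface form an inverse system, whose limit is Sullivan's {\it universal hyperbolic solenoid} \cite{Sul}. Odden \cite{Od} identified its baseleaf preserving mapping classes with the virtual automorphisms of the surface group. Starting instead from a surface with cusps, Penner and \v{S}ari\'c \cite{PS} obtained the {\it punctured solenoid} $\Sol$. Here ideal triangulations are available, and the main result of \cite{PS} uses them to generate the baseleaf preserving modular group $Mod_{BLP}(\Sol)$.

The generators come from tessellations of the hyperbolic plane by ideal triangles which have vertex set $\Qb=\mathbb{Q}\cup\{\infty\}$ and are invariant under a torsion-free subgroup $K$ of finite index in $PSL_2(\mathbb{Z})$. The basic example is the Farey tessellation $\tau_*$. A {\it $K$-equivariant Whitehead move} switches the diagonal in each quadrilateral of one $K$-orbit. It determines a {\it Whitehead homeomorphism} of the circle, which takes the old tessellation to the new one. A composition of these is {\it geometric} if each move starts where the preceding one ended. We give a new proof of the following result, which is \cite[Theorem 8.5]{PS}.

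\head{Theorem 4.5}{\it Every element of $Mod_{BLP}(\Sol)$ has the form $w\circ\gamma$, with $\gamma\in PSL_2(\mathbb{Z})$ and with $w$ a geometric composition of Whitehead homeomorphisms that are all equivariant for the same finite-index subgroup $K$. Moreover, if a tessellation $\tau$ is invariant under a finite-index subgroup of $PSL_2(\mathbb{Z})$, then its characteristic maps and its automorphism group $Aut(\tau)$ lie in $Mod_{BLP}(\Sol)$.}

\medskip

The substance of the theorem is that a $K$-invariant tessellation can be reached from $\tau_*$ by $K$-equivariant moves. In \cite{PS}, this comes from the cell decomposition of the decorated Teichm\"uller space of a punctured surface \cite{P87}, and the theorem is deduced from the action on the decorated Teichm\"uller space of $\Sol$. The shortest route we know in the literature is to argue directly with tessellations, as Bonnot, Penner and \v{S}ari\'c do in \cite[Theorem 3.1]{BPS}, and to quote the fact that flips connect the ideal triangulations of a punctured surface. Besides the proofs by cell decompositions \cite{Har,P87}, that fact has the topological proofs of Hatcher \cite{Hat}, by surgery in the arc complex, and of Mosher \cite{Mo}, by combing along an arc. Both keep track of how arcs cross. So does the work of Parlier and \v{S}ari\'c \cite{PaS} on flips without equivariance.

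Our argument reads the next move from the current tessellation alone. Give the geodesic between reduced fractions $p/q$ and $r/s$ the {\it lambda length} $|ps-qr|$, and put
$$W_K(\tau)=\sum abc,$$
with one term for each $K$-orbit of triangles of $\tau$, where $a,b,c$ are the lambda lengths of the sides.

\head{Theorem 4.4}{\it Let $K<PSL_2(\mathbb{Z})$ be torsion-free and of finite index. Every $K$-invariant tessellation $\tau\neq\tau_*$ admits a $K$-equivariant Whitehead move that strictly lowers the positive integer $W_K$.}

\medskip

The proof takes half a page. Some triangle of $\tau$ has a side at least as long as the other two together. We flip the longest such side, and the Ptolemy relation shows that $W_K$ drops. There is no arc complex, no general position argument and no count of intersections, and self-folded triangles need no separate treatment.

The ingredients have the following sources. Our move is a step of the Delaunay flip algorithm of Weeks \cite{We}; see also \cite[Section 4]{Sp}. The change in $W_K$ is, up to a constant factor, Penner's signed tetrahedral volume \cite[Proposition 2.6]{P87}. The inequality for its sign is the one by which he shows that a failure of the triangle inequality propagates to the next triangle \cite[Lemma 5.2]{P87}. Weights on triangles are used to control flips in \cite{DST} and, in tropical form, in \cite[Section 5]{P11}. For determinants as lambda lengths, see \cite[Section 2.4]{FT}. Our contribution is to combine these ideas over the integers. Termination of the algorithm is then automatic, and the inequality $ps+qr\geq q+s$ identifies its end point, so the convex hull theory behind the algorithm can be dropped.

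Any proof of Theorem 4.5 must also pass between maps of $\Sol$ and maps of the circle. This known step is treated in \cite[Theorem 7.2]{PS} by indicating changes to Odden's proof; see also \cite[Theorem 2.4]{BPS}. We prove it in full, so that no result of \cite{PS} or \cite{Od} is assumed. Apart from elementary facts about $PSL_2(\mathbb{Z})$, we quote only the smoothing of surface homeomorphisms and classical theorems on quasiconformal maps of the disk. These are needed for that step alone.

Section 2 fixes notation. Section 3 identifies the modular group with a group of circle homeomorphisms. Section 4 contains the descent, which is independent of Section 3, and the proof of the main theorem. Section 5 has closing remarks, and Appendix A collects the quasiconformal background.

\section{Preliminaries}

Identify the unit disk $\D$ with the upper half-plane, so that its boundary is $S^1=\mathbb{R}\cup\{\infty\}$. All homeomorphisms of $\D$ and of $S^1$ are assumed to preserve orientation. Write $\Gamma=PSL_2(\mathbb{Z})$, and let $G<\Gamma$ be the once-punctured torus group, which is free of rank two and has index six. Let $\hat G$ be its profinite completion.

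\head{Definition 2.1}The {\it punctured solenoid} is $\Sol=(\D\times\hat G)/G$, where $g(z,t)=(gz,tg^{-1})$. We write $[z,t]$ for the class of $(z,t)$, so that $[z,g]=[gz,1]$ for $g\in G$. For each $t$, the map $z\mapsto[z,t]$ is injective. Its image is a {\it leaf}, and it gives that leaf a hyperbolic metric. The {\it baseleaf} is the leaf with $t=1$.

\medskip

If $H<G$ has finite index, its closure $\hat H$ in $\hat G$ is open and is the profinite completion of $H$. Since $\hat G=\hat HG$ and $\hat H\cap G=H$, we also have $\Sol=(\D\times\hat H)/H$.

A {\it tessellation} is a locally finite decomposition of $\D$ into ideal triangles with vertex set exactly $\Qb$. We regard it as a set of edges. Local finiteness means that, for each $\epsilon>0$, only finitely many edges have endpoints more than $\epsilon$ apart on the unit circle. Hence homeomorphisms of $S^1$ that preserve $\Qb$ act on tessellations by moving endpoints. Let $Aut(\tau)$ be the stabilizer of $\tau$. As in \cite{PS}, a tessellation invariant under a finite-index subgroup of $\Gamma$ is called {\it TLC} (transversely locally constant).

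A nontrivial element of $\Gamma$ fixes at most one point of $\Qb$, because the stabilizer of $\infty$ consists of translations. A torsion-free subgroup $K<\Gamma$ therefore acts freely on the edges and on the triangles of any tessellation it preserves. If $K$ has finite index, there are finitely many orbits of triangles, and so of edges, because $\D/K$ has finite area and each triangle has area $\pi$.

\head{Definition 2.2}For reduced fractions, with $\infty=1/0$, the {\it lambda length} of the geodesic from $p/q$ to $r/s$ is the positive integer $|ps-qr|$. It is $\Gamma$-invariant. The geodesics of lambda length one form the {\it Farey tessellation} $\tau_*$, on whose oriented edges $\Gamma$ acts simply transitively.

\medskip

In formulas, the name of an edge stands for its lambda length. If a quadrilateral with vertices in $\Qb$ has sides $a,b,c,d$ in cyclic order and diagonals $e,e'$, then the {\it Ptolemy relation}
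\begin{equation}\label{ptolemy}
ee'=ac+bd
\end{equation}
holds. Indeed, use $\Gamma$ to make the vertices finite, say $x_1<x_2<x_3<x_4$, and multiply the identity
$$(x_3-x_1)(x_4-x_2)=(x_2-x_1)(x_4-x_3)+(x_3-x_2)(x_4-x_1)$$
by the four denominators.

Finally, we recall a construction from \cite{P93}. Let $\vec e_0\in\tau_*$ run from $0$ to $\infty$. Given a tessellation $\tau$ with a distinguished oriented edge, or {\it DOE}, $\vec e$, there is exactly one homeomorphism $h(\tau,\vec e\,)$ of $S^1$ taking $(\tau_*,\vec e_0)$ to $(\tau,\vec e\,)$. It is called the {\it characteristic map}. To construct it, match the triangles to the left and right of the two DOEs, then their neighbors, and continue along the dual trees. Every step is forced. The result is a bijection of $\Qb$ preserving cyclic order, and it extends uniquely to $S^1$. Since $\Gamma$ is transitive on oriented Farey edges, uniqueness gives
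\begin{equation}\label{rigid}
Aut(\tau_*)=\Gamma.
\end{equation}

\section{The Modular Group}

We use the definitions of \cite[Sections 3 and 7]{PS}.

\head{Definition 3.1}A homeomorphism $f$ of $\Sol$ is {\it quasiconformal} if it is smooth and $M$-quasiconformal on all leaves for one constant $M$, and if it varies continuously in the transverse direction in two senses. In charts, it does so in the $C^\infty$ topology. On whole leaves, the Beltrami coefficient $\mu_t\in L^\infty(\D)$ of $z\mapsto f[z,t]$ is continuous in $t$. The group $Mod_{BLP}(\Sol)$ consists of the quasiconformal homeomorphisms that preserve the baseleaf, modulo isotopies that move points a bounded distance in their leaves.

\medskip

Let $\V$ be the commensurator of $G$ in the homeomorphism group of $S^1$. Thus $\varphi\in\V$ if and only if $\varphi H\varphi^{-1}=K$ for some finite-index subgroups $H,K<G$. Such a $\varphi$ preserves $\Qb$. Indeed, $\Qb$ is the set of parabolic fixed points of both $H$ and $K$, and an element is parabolic precisely when it has exactly one fixed point on $S^1$. It follows that $\varphi(\tau_*)$ is a $K$-invariant tessellation.

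The next theorem is the punctured version of Odden's theorem. For the passage from homotopy to isotopy on the compact solenoid, see \cite{MS}.

\head{Theorem 3.2}{\it Taking boundary values on the baseleaf is an isomorphism $Mod_{BLP}(\Sol)\to\V$.}

\head{Proof}Given a representative $f$, write $f[z,1]=[F(z),1]$. The quasiconformal map $F$ extends to a homeomorphism $\varphi$ of $S^1$ by Theorem A.1(i). A bounded isotopy does not change $\varphi$, and $f\mapsto\varphi$ respects composition.

\smallskip
{\it The map $\varphi$ lies in $\V$.} Choose a compact connected set $C\subset\D$ containing a point and its images under two generators of $G$. Then $X=GC$ is connected and accumulates at every point of $S^1$. Let $u(z,t)$ be the projection of $f[z,t]$ to $\D/G$. The projection of $F(X)$ lies in the compact set $u(C\times\hat G)$, so there is $\epsilon>0$ with
$$\dist(y,gy)\geq2\epsilon\qquad\text{for all }y\in F(X)\text{ and }g\in G-\{1\}.$$
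By uniform continuity, there is an open normal subgroup $N<\hat G$ such that $u(z,nt)$ and $u(z,t)$ are less than $\epsilon$ apart for all $n\in N$ and $(z,t)\in C\times\hat G$.

Fix $\eta\in G\cap N$. Taking $t\in G$ and $x=tz$, we find for each $x\in X$ a unique $g\in G$ with
$$\dist\bigl(F(\eta x),gF(x)\bigr)<\epsilon.$$
This is an open condition on $x$, and $X$ is connected, so $g$ does not depend on $x$. Letting $x$ tend to $S^1$ gives $\varphi\eta=g\varphi$. Hence $H=G\cap\varphi^{-1}G\varphi$ contains $G\cap N$ and has finite index in $G$. We used only the continuity of $f$ on $\Sol$ and of $F$ on the closed disk. The same argument therefore applies to $f^{-1}$, and shows that $\varphi H\varphi^{-1}=G\cap\varphi G\varphi^{-1}$ has finite index too.

\smallskip
For the rest of the proof, fix $\varphi\in\V$ and finite-index subgroups $H,K<G$ with $\varphi H\varphi^{-1}=K$. The isomorphism $\theta(\eta)=\varphi\eta\varphi^{-1}$ extends to an isomorphism of topological groups $\theta:\hat H\to\hat K$.

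\smallskip
{\it Surjectivity.} Map the edges, and then the triangles, of $\tau_*$ homeomorphically to the corresponding ones of $\varphi(\tau_*)$. Since $H$ acts freely on both, we can do this $\theta$-equivariantly by making one choice in each orbit. We obtain a homeomorphism $\D/H\to\D/K$. Fill in the punctures and isotope it, relative to them, to a diffeomorphism of compact Riemann surfaces. This diffeomorphism is quasiconformal by compactness. Lifting the isotopy gives a quasiconformal diffeomorphism $F$ of $\D$ with $F\eta=\theta(\eta)F$ for $\eta\in H$. Its boundary map takes the fixed point of each parabolic $\eta$ to that of $\theta(\eta)$, and so equals $\varphi$. Now
$$[z,t]\mapsto[F(z),\theta(t)],\qquad t\in\hat H,$$
is a baseleaf preserving homeomorphism of $\Sol$ with boundary values $\varphi$. Its leafwise part is locally constant in the transverse direction, so it satisfies Definition 3.1.

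\smallskip
{\it Injectivity.} Let $f$ be any representative with boundary values $\varphi$, with constant $M$ and baseleaf map $F$. Let $\mathcal F$ be the set of $M$-quasiconformal extensions of $\varphi$ to $\D$, which is compact by Theorem A.1(i). We claim that for each $t\in\hat H$ there is $F_t\in\mathcal F$ with
\begin{equation}\label{lift}
f[z,t]=[F_t(z),\theta(t)]\qquad\text{for all }z\in\D.
\end{equation}
For $t\in H$, take $F_t=\theta(t)^{-1}Ft$. For general $t$, approximate by elements of $H$ and take a subsequential limit in $\mathcal F$. Equation (\ref{lift}) determines $F_t$ uniquely, so
$$F_{t\eta^{-1}}=\theta(\eta)F_t\eta^{-1}\qquad\text{for }\eta\in H.$$
The Beltrami coefficient of $F_t$ is $\mu_t$, which is continuous in $t$. Now apply the isotopy $I_s$ of Lemma A.3 on every leaf:
$$f_s[z,t]=[I_s(F_t)(z),\theta(t)],\qquad t\in\hat H,\quad 0\leq s\leq1.$$
By parts (ii), (iii) and (iv) of that lemma respectively, this is well defined, is an isotopy, and is bounded. By part (i), it joins $f$ to the map $[z,t]\mapsto[E(\varphi)(z),\theta(t)]$, which does not depend on $f$. Any two representatives with boundary values $\varphi$ are thus boundedly isotopic.\done

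From here on we identify $Mod_{BLP}(\Sol)$ with $\V$. In particular, it contains $\Gamma$.

\head{Lemma 3.3}{\it If $\tau$ is TLC, then $\V$ contains every characteristic map $h$ of $\tau$, and it contains $Aut(\tau)$.}

\head{Proof}Let $K<G$ have finite index and preserve $\tau$. The group $h^{-1}Kh$ preserves $\tau_*$, so it lies in $\Gamma$ by (\ref{rigid}). It has finitely many orbits of oriented Farey edges, so it has finite index in $\Gamma$. Thus $h$ conjugates the finite-index subgroup $G\cap h^{-1}Kh$ of $G$ onto a finite-index subgroup of $K$, and $h\in\V$. Finally, $Aut(\tau)=h\Gamma h^{-1}$ by (\ref{rigid}).\done

\section{Generators of the Modular Group}

In this section, $K$ is a torsion-free subgroup of finite index in $\Gamma$.

\head{Definition 4.1}Let $\tau$ be a $K$-invariant tessellation, and let $e$ be an edge whose two adjacent triangles lie in different $K$-orbits. Their union is a quadrilateral whose $K$-translates have disjoint interiors. Let $e'$ be its other diagonal. The {\it $K$-equivariant Whitehead move along $e$} produces the $K$-invariant tessellation $\tau'=(\tau-Ke)\cup Ke'$. The move along $e'$ undoes it.

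A DOE $\vec e$ of $\tau$ determines a DOE $\vec e\,'$ of $\tau'$. If $\vec e$ is not removed, it is kept. Otherwise it is replaced by the new diagonal that crosses it, oriented to cross from right to left.

\head{Definition 4.2}The {\it Whitehead homeomorphism} of this move is $h(\tau',\vec e\,')\circ h(\tau,\vec e\,)^{-1}$. It lies in $\V$ by Lemma 3.3. If $k_1,\ldots,k_n$ are the Whitehead homeomorphisms of consecutive moves, with the DOE carried from each move to the next, then $k_n\circ\cdots\circ k_1$ is a {\it geometric composition}. We allow $n=0$.

\medskip

As in \cite[Definition 2.7]{BPS}, the DOE is part of the data. It cannot be omitted, despite \cite[Lemma 8.2]{PS}: a Whitehead homeomorphism fixes its DOE if that edge is kept, and only the identity fixes all the kept edges.

Call a side $e$ of a triangle {\it long} if the other two sides $a,b$ satisfy $e\geq a+b$.

\head{Lemma 4.3}{\it Every tessellation $\tau\neq\tau_*$ has a triangle with a long side.}

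\head{Proof}One tessellation cannot properly contain another, so some Farey edge is missing from $\tau$. After applying an element of $\Gamma$, we may assume that it joins $0$ to $\infty$. The triangles of $\tau$ at $\infty$ form a bi-infinite fan, whose finite vertices tend to $\pm\infty$ by local finiteness. None of these vertices is $0$. Hence one of the triangles has vertices
$$-p/q,\qquad r/s,\qquad\infty,$$
where the fractions are reduced and $p,q,r,s\geq1$. Its lambda lengths are $q$, $s$ and $ps+qr\geq q+s$.\done

Recall that $W_K(\tau)$ is the sum, over the finitely many $K$-orbits of triangles of $\tau$, of the product of the three lambda lengths.

\head{Theorem 4.4}{\it Every $K$-invariant tessellation $\tau\neq\tau_*$ admits a $K$-equivariant Whitehead move that strictly lowers the positive integer $W_K$.}

\head{Proof}Only finitely many lambda lengths occur in $\tau$. By Lemma 4.3, we may choose a triangle $T$ with a long side $e$ whose lambda length is as large as possible. Let $a,b$ be the other sides of $T$. Let $T'$ be the triangle across $e$, with other sides $c,d$, named so that $a,b,c,d$ are in cyclic order. Then
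\begin{equation}\label{two}
e\geq a+b\qquad\text{and}\qquad e>|c-d|.
\end{equation}
Indeed, if the second inequality failed, then $c$ or $d$ would be a long side of $T'$ greater than $e$.

The move along $e$ is defined. For if $T'=gT$ with $g\in K$, then $g\neq1$, and $g^{-1}e$ is a second side of $T$ with the same lambda length as $e$. This is impossible, since $a,b<e$.

The move replaces the terms $abe+cde$ of $W_K$ by $ade'+bce'$ and leaves the others unchanged. By the Ptolemy relation (\ref{ptolemy}),
\begin{align*}
e\,\bigl(W_K(\tau)-W_K(\tau')\bigr)&=e^2(ab+cd)-(ac+bd)(ad+bc)\\
&=cd\,\bigl(e^2-(a+b)^2\bigr)+ab\,\bigl(e^2-(c-d)^2\bigr).
\end{align*}
This is positive by (\ref{two}).\done

\head{Theorem 4.5}{\it Every element of $Mod_{BLP}(\Sol)$ has the form $w\circ\gamma$, with $\gamma\in PSL_2(\mathbb{Z})$ and with $w$ a geometric composition of Whitehead homeomorphisms that are all equivariant for the same finite-index subgroup $K<G$. Moreover, the characteristic maps and the automorphism group of every TLC tessellation lie in $Mod_{BLP}(\Sol)$.}

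\head{Proof}The second assertion is Lemma 3.3. For the first, let $\varphi\in\V$, and let $K<G$ be any finite-index subgroup preserving the TLC tessellation $\tau=\varphi(\tau_*)$. Apply Theorem 4.4 repeatedly, starting from $\tau$. A positive integer cannot decrease forever, so we arrive at $\tau_*$.

Reverse these moves to obtain a chain $\tau_*=\tau_0,\tau_1,\ldots,\tau_n=\tau$, and carry $\vec e_0$ along it. Let $h_i$ be the resulting characteristic map of $\tau_i$, so that $h_0$ is the identity. The geometric composition
$$w=(h_nh_{n-1}^{-1})\circ\cdots\circ(h_1h_0^{-1})=h_n$$
takes $\tau_*$ to $\tau$. Hence $\gamma=w^{-1}\circ\varphi$ preserves $\tau_*$, and $\gamma\in PSL_2(\mathbb{Z})$ by (\ref{rigid}).\done

\head{Remark 4.6}In \cite[Definition 8.1]{PS}, the edge of a move is required to have distinct endpoints. If this is understood on the surface $\D/K$, it can be arranged as follows. Choose an integer $m$ greater than all the lambda lengths in $\tau_0,\ldots,\tau_n$, and let $K'$ consist of the elements of $K$ congruent to $\pm I$ modulo $m$. A geodesic with $K'$-equivalent endpoints has lambda length divisible by $m$, so it belongs to no $\tau_i$. Each $K$-equivariant move is a succession of $[K:K']$ moves that are $K'$-equivariant and take place in quadrilaterals with disjoint interiors. The last paragraph of the proof then applies to this longer chain.

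\section{Concluding Remarks and Questions}

The proof is an algorithm in integer arithmetic, and it bounds the length of the chain from $\tau_*$ to $\tau$:
$$n\leq W_K(\tau)-W_K(\tau_*)=\sum(abc-1).$$
For $K=G$ we have $c=a$ and $d=b$. The move then replaces the largest entry $e$ of $(a,b,e)$ by $(a^2+b^2)/e$, which is the classical descent of Markov triples to $(1,1,1)$. For general $K$, how much longer than a shortest chain can the chain produced by the descent be?

The connectedness of the flip graph, on which the earlier proofs rest, follows from Theorem 4.4. Given an ideal triangulation of an oriented punctured surface, glue ideal hyperbolic triangles with zero shear in the same pattern. This presents the surface as $\D/K$ and the triangulation as $\tau_*/K$, for a torsion-free $K$ of finite index in $\Gamma$. Any other ideal triangulation can be straightened to geodesics. It then lifts to a $K$-invariant tessellation, which the descent joins to $\tau_*$.

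The descent concerns generators only. For the relations among them, see \cite{BPS}.

\section*{Appendix A. Quasiconformal maps of the disk}

These results are used only in Theorem 3.2. Spaces of homeomorphisms of the circle and of the closed unit disk carry the uniform topology. The letters $A,B$ denote conformal automorphisms of $\D$.

\head{Theorem A.1}\cite{Ah,AB}\ {\it {\rm(i)} A quasiconformal homeomorphism of $\D$ extends to a homeomorphism of the closed disk. The $M$-quasiconformal homeomorphisms with prescribed boundary values form a compact set.

{\rm(ii)} Each $\mu\in L^\infty(\D)$ of norm less than one is the Beltrami coefficient of a unique quasiconformal homeomorphism $w^\mu$ of $\D$ fixing three chosen boundary points. The map $\mu\mapsto w^\mu$ is continuous.}

\head{Theorem A.2}\cite{DE}\ {\it Each homeomorphism $\varphi$ of $S^1$ has an extension $E(\varphi)$ to a homeomorphism of the closed disk, smooth in $\D$, such that $E$ is continuous, $E(\mathrm{id})=\mathrm{id}$ and $E(A\varphi B)=AE(\varphi)B$. If $\varphi$ has an $M$-quasiconformal extension, then $E(\varphi)$ is quasiconformal with a constant depending only on $M$.}

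\medskip

The following construction is due to Earle and McMullen \cite{EM}. Let $F$ be an $M$-quasiconformal homeomorphism of $\D$ with boundary values $\varphi$ and Beltrami coefficient $\mu$. For $0\leq s\leq1$, put
$$I_s(F)=E(\varphi)\circ E(w^{s\mu}|_{S^1})^{-1}\circ w^{s\mu}.$$

\head{Lemma A.3}{\it The homeomorphisms $I_s(F)$ have the following properties.

{\rm(i)} $I_0(F)=E(\varphi)$ and $I_1(F)=F$.

{\rm(ii)} $I_s(AFB)=AI_s(F)B$.

{\rm(iii)} For fixed $\varphi$, the map $I_s(F)$ depends continuously on $(s,\mu)$.

{\rm(iv)} The hyperbolic distance from $I_s(F)(z)$ to $F(z)$ is bounded in terms of $M$ alone.}

\head{Proof}By Theorem A.2, the formula is unchanged if $w^{s\mu}$ is post-composed with a conformal automorphism. So any quasiconformal homeomorphism of $\D$ with coefficient $s\mu$ may be used in its place. Using the identity at $s=0$ and $F$ at $s=1$ gives (i). Using $w^{s\mu}B$ in the formula for $AFB$ gives (ii). Part (iii) follows from the continuity statements in Theorems A.1 and A.2.

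For (iv), the map $I_s(F)\circ F^{-1}$ is the identity on $S^1$ and is $M'$-quasiconformal, where $M'$ depends only on $M$. The set of all such maps is compact, so its members move the center of $\D$ a bounded distance. This set is invariant under conjugation by conformal automorphisms, so the same bound holds at every point.\done

\end{document}
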